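\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{defn}[lem]{Definition}
\newtheorem{rem}[lem]{Remark}
\newtheorem{eg}[lem]{Example}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\F{\mathbb{F}}
\def\cF{\mathcal{F}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cC{\mathcal{C}}
\def\CO{\mathcal{CO}}
\def\OC{\mathcal{OC}}
\def\CY{\mathcal{CY}}
\def\fm{\mathfrak{m}}
\def\fg{\mathfrak{g}}
\def\fq{\mathfrak{q}}
\def\sm{\mathrm{small}}
\def\bg{\mathrm{big}}
\def\itg{\mathrm{int}}
\def\bc{\mathrm{bc}}
\def\tw{\mathrm{tw}}
\def\id{\mathrm{id}}
\def\Sq{\mathrm{Sq}}
\def\sL{\mathsf{L}}
\def\sT{\mathsf{T}}
\def\sD{\mathsf{D}}
\def\sM{\mathsf{M}}

\title{An integral form of the big relative Fukaya category}
\author{Claude}
\date{Autonomous unpublished manuscript}

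\begin{document}

\maketitle

\begin{abstract}
Sheridan constructed the big relative Fukaya category over a ring of divided power series in the bulk variables. We show that the denominators can be removed. After a formal change of bulk coordinates, the category is defined over an ordinary power series ring with integer coefficients, equipped with a nonlinear differential. We construct closed--open and open--closed maps in this setting, and prove the Cardy relation and the split-generation criterion. Once the torsion primes of $H^*(X;\Z)$ are inverted, the bulk variables can be indexed by cohomology and the differential disappears. This gives bulk deformations of every degree in positive characteristic, and an integrality theorem for the big quantum product. An example with a non-zero Steenrod square shows that the nonlinear differential cannot be avoided in general.
\end{abstract}

\section{Introduction}

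\subsection{Overview of results and relation to previous work}

In \cite{Sh}, Sheridan adds bulk deformations to the relative Fukaya category of Perutz--Sheridan \cite{PS}, constructs its closed--open and open--closed maps, and proves Abouzaid's generation criterion \cite{Ab}. The small category has integer coefficients, but the coefficient ring of the big one contains the divided powers $r_i^k/k!$ of the bulk variables. This is a serious restriction in characteristic $p$. Since $r_i^p=p!\cdot(r_i^p/p!)$, every homomorphism from that ring to a field of characteristic $p$ kills all the bulk variables. In \cite[\S1.3]{Sh}, the denominators are traced to a failure of transversality at the fixed points of the symmetric group acting on Deligne--Mumford space.

In this paper we remove the denominators, under the same hypotheses. The symmetric group acts freely once Deligne--Mumford space is replaced by its real blow-up along the interior nodes. This creates new boundary faces, at which bulk points collide, and we absorb them into the differential of the coefficient ring. To write the new faces as products one must frame the domains. The framings used for the open--closed map and the Cardy relation have a zero, at which we insert a second universal class. Finally, filling in the new faces over $\Q$ compares our category with Sheridan's, and shows that the obstructions to removing the differential are torsion classes.

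\begin{rem}
The generation criterion with bulk for general compact symplectic manifolds is proved in \cite{AFOOO} over $\R$ or $\C$. Ganatra--Sheridan \cite{GS} construct the cyclic open--closed map of the big relative category, again starting from divided powers. Bulk structures of degree two, which need no denominators, are considered in \cite{AGV}.

The work closest to our method is that of Pomerleano--Seidel \cite{PoS1,PoS2}. They use Fulton--MacPherson spaces to deform symplectic cohomology and the wrapped Fukaya category by a Maurer--Cartan element, and observe that the operation with $m$ equal interior inputs is divisible by $m!$. We borrow this observation. The operations of \S\ref{sec:cat} form an open--closed homotopy algebra in the sense of \cite{KS}, built on the spaces of \cite{KSV,Ko} with Boardman--Vogt collars \cite{BV}. For the expected triviality of its closed part in characteristic zero, see the introduction to \cite{BES}. The use of a divided power family to prove unobstructedness recalls \cite{ESB}.
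\end{rem}

\subsection{Geometric data and coefficient rings}

We fix data $(W\subset X,\omega,\theta,V,J_0)$ satisfying the conditions \textbf{(Ample)} and \textbf{(Semipositive)} of \cite[\S1.2]{Sh}, with $\dim X=2n$, and a grading datum. Let $(CM,d_M)$ be the integral Morse cochain complex of $X$, with basis $\alpha^i$ and unique minimum $e$. The small category $\cF^\sm$ is defined over $R^\sm=\Z[[\mathrm{NE}]]$, whose augmentation ideal is $\fm^\sm$. As in \cite[\S2]{Sh}, a coefficient ring is a complete filtered differential graded ring, and the $A_\infty$ equation over it reads $d\mu+\mu\{\mu\}=0$.

We write $R^\sm[[x_i]]$ for the graded completion of the algebra which is polynomial on the even variables $x_i$ and exterior on the odd ones. It is torsion-free. Tensor products are completed, and a subscript $\Q$ denotes tensor product with $\Q$. Thus Sheridan's category $\cF^\bg_\Q$ is defined over $R^\bg_\Q=R^\sm_\Q[[r_i]]$, with the \emph{Morse differential}: the one for which $\sum r_i\alpha^i$ is a cocycle.

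\begin{defn}
Let $R^\itg=R^\sm[[s_i]]$ and $\widetilde R=R^\itg[[v_i]]$, where $|s_i|=2-|\alpha^i|$ and $|v_i|=-|\alpha^i|$. Each is filtered by the powers of the ideal $\fm$ generated by $\fm^\sm$ and the variables. We put
$$b=\sum s_i\alpha^i,\qquad \nu=e+\sum v_i\alpha^i.$$
\end{defn}

\subsection{The integral category and its open--closed maps}

\begin{thm}\label{thm:cat}
There are a differential on $R^\itg$, whose linear part is the Morse differential, and an $R^\itg$-linear $A_\infty$ category $\cF^\itg$, which reduces to $\cF^\sm$ modulo the $s_i$.

Furthermore, there are an isomorphism of differential graded $R^\sm_\Q$-algebras
$$\varphi:R^\itg_\Q\to R^\bg_\Q,\qquad \varphi(s_i)=r_i+O(r^2),$$
and an $A_\infty$ isomorphism $\cF^\itg\otimes_\varphi R^\bg_\Q\cong\cF^\bg_\Q$ which is the identity modulo the bulk variables.
\end{thm}

The differential extends to $\widetilde R$, and we will define a differential and a product on $QC^\itg=CM\otimes R^\itg$. Given a morphism of coefficient rings $\widetilde R\to S$, let $QH^*(X;S)$ be the cohomology of $QC^\itg\otimes S$, and let $\cA=(\cF^\itg\otimes S)^\bc$ be the category of bounding cochains.

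\begin{thm}\label{thm:maps}
The following hold; the first two require only a morphism $R^\itg\to S$.
\begin{enumerate}
\item $QH^*(X;S)$ is a unital associative supercommutative algebra. For $S=R^\bg_\Q$, the derivative of $\varphi$ identifies it with big quantum cohomology.
\item There is a unital algebra homomorphism $\CO:QH^*(X;S)\to HH^*(\cA)$, induced by the derivative of the $A_\infty$ structure in the variables $s_i$.
\item There is a $QH^*(X;S)$-module map $\OC:HH_*(\cA)[-n]\to QH^*(X;S)$.
\item There is a bimodule morphism $\CY:\cA_\Delta[-n]\to\cA^!$ such that
$$\CO\circ\OC=(-1)^{n(n+1)/2}\,\bar\mu\circ\CY_*.$$
\item Suppose $d_S=0$, and let $S\to\mathbb K$ be a graded homomorphism to a field in degree $0$. A full subcategory $\cB\subset\cA\otimes_S\mathbb K$ split-generates if the unit lies in $\OC(HH_*(\cB))$.
\end{enumerate}
When $s=v=0$, the maps $\CO$ and $\OC$ are those of the small category.
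\end{thm}

\subsection{The role of torsion}

Let $N\ge1$ annihilate the torsion of $H^*(X;\Z)$. Choose cocycles $\gamma^j$ representing a homogeneous basis of $H^*(X;\Z[1/N])$. Let $R^H=(\Z[1/N]\otimes R^\sm)[[t_j]]$, with $|t_j|=2-|\gamma^j|$ and zero differential.

\begin{thm}\label{thm:free}
There is a morphism of coefficient rings $\widetilde R\to R^H$ under which
$$b\mapsto\sum t_j\gamma^j+O(t^2),\qquad \nu\mapsto e+O(t).$$
Thus Theorem \ref{thm:maps} applies to $S=R^H$. The $R^H$-module $QH^*(X;R^H)$ is free, with basis $\partial b/\partial t_j$.
\end{thm}

\begin{eg}
Take the grading group to be $\Z/2$, and let $\Lambda_{\ge0}$ be a Novikov ring over a field of characteristic $p\nmid N$. We may send the even $t_j$ to arbitrary elements of positive valuation. This gives bulk-deformed categories over the Novikov field, for bulk classes of all even degrees, and the generation criterion holds for them.
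\end{eg}

\begin{cor}\label{cor:F}
There is a formal change of coordinates $\tau(t)=\sum t_j[\gamma^j]+O(t^2)$ on $H^*(X;\Q)$, with coefficients in $R^\sm_\Q$, in which the big quantum product is integral:
$$\frac{\partial\tau}{\partial t_i}\star_\tau\frac{\partial\tau}{\partial t_j}=\sum_kc_{ij}^k\,\frac{\partial\tau}{\partial t_k},\qquad c_{ij}^k\in R^H.$$
\end{cor}

A change of coordinates is needed here even for $\C P^1$, whose structure constant $qe^{\tau}$ becomes integral on putting $\tau=\log(1+t)$.

The simplest statement one could hope for is that the divided powers can be dropped while keeping the Morse differential. Call a deformation of $\cF^\sm$ over $R^\sm[[r_i]]$, with the Morse differential, a \emph{linear model} if its first-order term in the direction of each Morse cocycle $x$ is cohomologous to $\CO(x)$.

\begin{thm}\label{thm:sharp}
If $H^*(X;\Z)$ is torsion-free, a linear model exists. On the other hand, there are geometric data, with $X$ a smooth projective variety with trivial canonical bundle, for which no linear model exists, even after reduction modulo $2$.
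\end{thm}

\begin{rem}
We keep the semipositivity assumption, and rely on \cite{Sh} for compactness, gluing and orientations, in the form stated in \S\ref{sec:input}. We do not treat the cyclic open--closed map. We also do not decide whether the variables $v_i$ can be eliminated in the presence of torsion, or whether there are counterexamples at odd primes.
\end{rem}

\section{Algebraic preliminaries}\label{sec:alg}

An \emph{HH-unit} of an $A_\infty$ category $\cC$ is a class sent to the identity by the algebra homomorphism $L:HH^*(\cC)\to H^*(hom(\cC_\Delta,\cC_\Delta))$. We use two facts from \cite[\S\S2.7--2.9]{Sh}.
\begin{itemize}
\item[(A1)] There are natural maps $HH^*(\cC)\to HH^*(\cC^\bc)$ and $HH_*(\cC^\bc)\to fHH_*(\cC)$, where $fHH_*$ is completed Hochschild homology. They respect products, module structures, HH-units, and the map $\bar\mu\circ\rho_*$ associated to a bimodule morphism $\rho:\cC_\Delta[-n]\to\cC^!$.
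\item[(A2)] Over a field, a full subcategory $\cB$ split-generates $\cC$ if an HH-unit lies in the image of $\bar\mu:HH_*(\cB,\cC^!)\to HH^*(\cC)$.
\end{itemize}

We will also use that a chain map between free modules of finite rank over a complete ring is a homotopy equivalence if it is one modulo the ideal of definition. Indeed, lift a contraction $h$ of the reduced cone. Then $dh+hd$ is invertible and null-homotopic, so the cone is contractible.

\begin{lem}\label{lem:unit}
Let $Q$ be a differential $R^\itg$-module, free of finite rank, with a product which is a chain map and is associative and commutative up to homotopy. Suppose multiplication by a cocycle $e\in Q/\fm Q$ is homotopic to the identity. Then $[e]$ lifts to a class $1\in H^0(Q)$, multiplication by which is homotopic to the identity.
\end{lem}
\begin{proof}
Let $u\in H^0(Q/\fm^kQ)$ be an idempotent lifting $[e]$. The connecting map $\delta$ to $H^1(\fm^kQ/\fm^{k+1}Q)$ is a derivation, and $u$ acts on its target as the identity. So $\delta u=\delta(u^2)=2\delta u$, whence $\delta u=0$. If $\tilde u$ lifts $u$, then $3\tilde u^2-2\tilde u^3$ is an idempotent lift. Choosing compatible representatives for all $k$, we obtain a cocycle $u\in Q$ lifting $e$. Multiplication by $u$ is a homotopy equivalence, so there is a class $1$ with $u\cdot1=[u]$. Associativity and cancellation of $u$ complete the proof.
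\end{proof}

\begin{lem}\label{lem:square}
Let $\mu+s\mu_1+s^2\mu_2$ be an $A_\infty$ structure over $\F_2[s]/(s^3)$, with $s$ even. If $\mu_1'$ is cohomologous to $\mu_1$, then $\mu_1'\{\mu_1'\}$ is a Hochschild coboundary.
\end{lem}
\begin{proof}
Write $\mu_1'=\mu_1+\delta\gamma$, and push the structure forward by the formal diffeomorphism $\id+s\gamma$. We obtain an $A_\infty$ structure $\mu+s\mu_1'+s^2\mu_2'$. The coefficient of $s^2$ in its $A_\infty$ equation is $\delta\mu_2'+\mu_1'\{\mu_1'\}=0$.
\end{proof}

\section{Domain moduli spaces}

\subsection{Generalities}

A \emph{family} means a family of domains in the sense of \cite[\S3.1]{Sh}. This is a compact semianalytic pseudomanifold with boundary, with a stratified analytic map to a moduli space of nodal curves with rays and intervals attached at interior points. Its codimension-one strata are called \emph{faces}. Marked points other than stabilizing points are called inputs or outputs. A family is \emph{bare} if its curves are stable and carry no stabilizing points. A disconnected parameter space stands for the sum of its components. Two families are identified only when we say so, even if they parametrize the same curves.

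A \emph{decorated curve} is a stable curve with a ray in $T_z\otimes T_{z'}$ at each interior node $z\sim z'$. If the curve has no boundary, we require one output, and a tangent ray there. The moduli space of decorated curves is the real oriented blow-up of Deligne--Mumford space along the interior nodes, or a circle bundle over it \cite{KSV}. It is a compact semialgebraic manifold with corners. Each node contributes a corner coordinate $\rho\ge0$, and each interior node also contributes an angle.

\subsection{Framings}

We allow one interior input to be designated as \emph{twisted}.

\begin{defn}
A \emph{framing} of a disc or annulus is a meromorphic one-form $\eta$, up to positive scaling, which is real and positive along the boundary. It has a double pole at each output, a simple zero at the twisted input, and no other zeros or poles.

On a decorated sphere, choose a coordinate $z$ with the output at $\infty$ and its ray along the positive real axis. The framing is $\eta=dz$ if there is no twisted input. Otherwise we put the twisted input at $0$ and take $\eta=z\,dz$.
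\end{defn}

A framing determines a tangent ray at each interior point, namely the one along which the leading non-constant term of a primitive of $\eta$ is positive. At a twisted input there are two such rays, and we include a choice of one in the framing. On a twisted sphere, we use the positive real axis at both $0$ and $\infty$.

If a disc has $o_\partial$ boundary outputs, $o_{\itg}$ interior outputs and $o_\partial+2o_{\itg}-1$ twisted inputs, then $\eta$ exists and is unique. Indeed, the prescribed divisor on the double is real and has degree $-2$, and the resulting real form does not change sign at a double pole. Note that ordinary inputs have no effect on $\eta$.

\begin{defn}
For a finite set $I$, consider the following moduli spaces of decorated curves with ordinary interior inputs labelled by $I$:
\begin{itemize}
\item $\sL_I$, for $|I|\ge2$: spheres with one output; the dimension is $2|I|-3$.
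\item $\sT_I$, for $|I|\ge1$: spheres with one output and an additional twisted input; the dimension is $2|I|-1$.
\item $\sD_I$, for $|I|\ge1$: discs with one boundary output; the dimension is $2|I|-2$.
\end{itemize}
\end{defn}

\subsection{Base families}\label{sec:base}

We now list four points and five arcs of framed curves, which we call \emph{base families}. Their marked points are called \emph{distinguished}.

The point $\star\in\sL_{\{1,2\}}$ is given by $z_1-z_2>0$, and $\CO$ is the point $\sD_{\{*\}}$. The arc $H_{\mathrm{com}}\subset\sL_{\{1,2\}}$ is a half-circle from $\star$ to its antipode. The arc $H_{\mathrm{ass}}\subset\sL_{\{1,2,3\}}$ is the closure of the real configurations $z_1>z_2>z_3$. The arc $H_\CO$ consists of upper half-planes with inputs at $i\pm t$, for $t\in[0,\infty]$. Its ends are $\star$ attached to $\CO$, and two copies of $\CO$ attached to the disc $\mu^2$ with two boundary inputs.

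For $0<\lambda<1$, cut the curve
$$y^2=x(x-\lambda)(x-1)$$
along its two real ovals and take one half. This is an annulus. Put a boundary output at $x=\infty$, a boundary input at $x=\lambda$, and a twisted input at $x=c:=2\lambda/(1+\lambda)\in(\lambda,1)$. The form $dx/y$ has opposite signs on the two oriented boundary circles, and so does $x-c$. Hence
$$\eta=\pm(x-c)\,dx/y$$
is a framing. Choose a ray at its zero, continuously in $\lambda$, and let $H_\CY$ be the closure of this family. Without the twisted input, it is the family of annuli in \cite[\S5.6]{Sh}. Its ends are as follows.
\begin{itemize}
\item As $\lambda\to0$, the form tends to $\pm dx/\sqrt{x-1}$ on one component, which is the disc $\CO$. In the coordinate $\xi=x/\lambda$, it rescales to $\pm(\xi-2)\,d\xi/\sqrt{\xi(1-\xi)}$. This frames a disc with a boundary input at $\xi=1$, a twisted input at $\xi=2$, and an interior output at the node $\xi=\infty$. We call this disc $\OC$.
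\item As $\lambda\to1$, the form tends to $\pm dx/\sqrt x$ on one component, which is the disc $\mu^2$. In the coordinate $\xi=(x-\lambda)/(1-\lambda)$, it rescales to $\pm(\xi-\frac12)\,d\xi/\sqrt{\xi(\xi-1)}$. This frames a disc with a boundary input, a twisted input, and two boundary outputs at the nodes over $\xi=\infty$. We call this disc $\CY$.
\end{itemize}
At intermediate scales on each neck, $\eta$ is asymptotic to a constant multiple of $dx$.

Finally, $H_\OC$ is obtained by moving an additional ordinary input along a path in the disc $\OC$, avoiding the twisted input. The path starts at the interior output, in the direction for which the bubble is $\star$. It ends at the boundary input, tangentially, so that the limit is the attachment of $\CO$, $\mu^2$ and $\OC$ which occurs in \cite[\S5.5]{Sh}. We take it to be analytic and semialgebraic, transverse to the first face, and with the two corner coordinates vanishing to first order at the other end.

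\subsection{Adding bulk points}

For a base family $P$, let $P[I]$ be the moduli space of decorated curves with additional interior inputs labelled by $I$, which stabilize to a point of $P$ when these inputs are forgotten. For example, $\CO[I]=\sD_{I\sqcup\{*\}}$, and we identify these two families. We write $I/J$ for the set obtained by collapsing $J\subset I$ to a point.

\begin{lem}\label{lem:faces}
Let $Q_I$ be one of $\sL_I$, $\sT_I$, $\sD_I$, $P[I]$. Then $Q_I$ is a compact semialgebraic pseudomanifold with boundary, on which the permutations of $I$ act freely. Its faces are as follows, where terms with an unstable factor are omitted.
\begin{enumerate}
\item[(a)] If $P$ is an arc, one face for each end and each distribution of $I$ among the components of the curve at that end. It is the product of the corresponding families.
\item[(b)] $Q_{I/J}\times\sL_J$, where the points of $J$ collide, and $|J|\ge2$.
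\item[(c)] $Q_{I\setminus J}\times\sL_{J\sqcup\{*\}}$, where the points of $J\ne\emptyset$ collide with a distinguished interior point $*$. The second factor is $\sT_J$ if $*$ is twisted.
\item[(d)] Faces where the points of $J\neq\emptyset$ reach the boundary. Here $\sD_J$ is attached to $Q_{I\setminus J}$ at a new boundary input, or $\sD_J$ with one boundary input is inserted at a distinguished boundary point.
\end{enumerate}
For $\sL_I$, $\sT_I$ and $\sD_I$, only the twisted input counts as distinguished. The product decompositions agree at the corners, and commute with relabelling.
\end{lem}
\begin{proof}
The spaces $\sL_I$, $\sT_I$, $\sD_I$ are manifolds with corners. Under the forgetful map, each node of a curve in $P$ is replaced by a chain of nodes. Their corner coordinates multiply, and their angles add, to those of the original node; in the remaining directions the map is a submersion. So $P[I]$ is a manifold with corners, except over an end of $P$ with two boundary nodes. There it is locally the product of a manifold with corners and a set $\{\rho_1\cdots\rho_m=\rho'_1\cdots\rho'_{m'}\}$. On a face of this set exactly one $\rho_i$ and one $\rho_j'$ vanish, and nearby the set is a manifold with boundary. This gives the list of faces.

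When a new component forms, $\eta$ rescales to its leading term at the point concerned. This is $z\,dz$ at a twisted input and $dz$ in all other cases. So every component inherits a framing, which varies analytically up to the boundary. At a node with local equation $zw=t$, the ray of $t$ is the product of the rays given by the framings on the two sides. Conversely, the decoration and the ray on one side determine the ray on the other. This gives the product decompositions. They agree at corners because all the framings are limits of the same form.

A permutation with a fixed point gives an automorphism of a decorated curve, which has finite order. It is therefore the identity on any component on which it fixes a boundary point, or a point together with a tangent ray. There is such a component, because the curve has a boundary marked point or an output ray. The property propagates across boundary nodes and decorated interior nodes. So the automorphism is trivial, and hence so is the permutation.
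\end{proof}

\subsection{Collars}

Let $Q$ be as in Lemma \ref{lem:faces}. For each closed stratum $Q_E\subset Q$ specified by a set $E$ of interior nodes, consider the family $Q_E\times[0,\infty]^E$, in which these nodes are replaced by intervals of the given lengths. Let $Q^+$ be the sum of these families, including $E=\emptyset$.

The face where the interval $\epsilon\in E$ has length zero is identified with a face of the family for $E\setminus\{\epsilon\}$. Glued along these faces, the families form $Q$ with a collar, and we orient them accordingly. The length-zero faces then cancel in the boundary of $Q^+$. The remaining faces are those of Lemma \ref{lem:faces}, with a superscript $+$ on each factor, and with each interior node between two factors replaced by an interval of infinite length. Permutations act freely on the union of the families, since they act freely on $Q$.

\section{Construction of moduli spaces}

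\subsection{Floer-theoretic input}\label{sec:input}

Call a family \emph{stable} if its curves are stable, and its spherical components remain so on deleting the stabilizing points. All our stabilizing points are symmetric, so this is the condition called $f^{sym}$-stability in \cite{Sh}. The following are proved in \cite[\S\S4.7--4.10]{Sh}.
\begin{itemize}
\item[(F1)] A system of families admits a regular universal choice of perturbation data, constructed by induction on dimension. The data are consistent with passing to strata, with disjoint union, and with attaching at boundary points or along intervals of infinite length.
\item[(F2)] Counting rigid solutions associates to each oriented stable family $F$ a multilinear operation $F^\sm$ on Morse and Floer cochains, with coefficients in $R^\sm$. Disjoint unions give tensor products, and attachments of the above kinds give compositions.
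\item[(F3)] If $F$ and its faces are stable, then the differential of $F^\sm$, with respect to the Morse and exact Floer differentials, is $(\partial F)^\sm$. Here $\partial F$ is the sum of the faces, oriented by the outward normal.
\end{itemize}

For a bare family $F$, let $F^\sharp$ be the sum of the operations associated to all its stabilizations by boundary inputs and stabilizing points. A face of such a stabilization either lies over a face of $F$, or splits off a disc with no interior inputs. The latter faces contribute $\mu^\sm$, except that a disc inserted at a boundary node of $F$ occurs twice with opposite signs \cite[\S C.2]{Sh}. Unstable spheres occur only in codimension at least two. Thus
\begin{equation}\label{eq:sharp}
\delta(F^\sharp)=(\partial F)^\sharp,
\end{equation}
where $\delta$ is the differential induced by $d_M$ and $\mu^\sm$. For discs with one boundary output, it is the Hochschild differential together with $d_M$ on the interior inputs.

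\subsection{Transversality}

Permutations of the ordinary interior inputs act on the set of families by relabelling. We need data only for the families occurring in this paper, their stabilizations, their strata, and the pieces from which these are attached. The induction in (F1) refers to no others.

\begin{lem}\label{lem:trans}
Consider the bare families whose data are not induced by disjoint union or attaching. Suppose that the stabilizer of each, under relabelling, acts freely on its parameter space. Then the data in \emph{(F1)} can be chosen compatibly with relabelling. They can be chosen to extend any such regular choice on a subcollection closed under the operations just listed.
\end{lem}
\begin{proof}
We run the induction of \cite[\S4.7]{Sh}, treating one family in each relabelling class and transporting the result to the others. Induced data are automatically regular and compatible with relabelling. Otherwise, let $F$ be the family under consideration and $G$ its stabilizer. The data on its boundary are $G$-invariant by induction. Extend them as in \cite{Sh}, and average over $G$. This is allowed because the conditions on perturbation data in \cite[\S4.4]{Sh} are convex, and the strip-like ends and thick--thin decompositions used there are permutation-invariant.

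The action of $G$ on $F$ is free, since it covers a free action on the underlying bare family. Hence each point $r$ of the top stratum has a neighbourhood disjoint from its translates. Any variation of the data supported over this neighbourhood extends to a $G$-invariant one. Surjectivity of the universal linearized operator at a solution over $r$ uses only variations of the data on the fibre over $r$, so it continues to hold for invariant variations. In particular, the vector fields on different rays can be varied independently, so evaluation at the ends of the flowlines is a submersion. (This is the step which fails at a fixed point.) The same applies to the moduli spaces with sphere bubbles whose data are pulled back from $F$. By the Sard--Smale theorem, a comeagre set of invariant choices is regular.
\end{proof}

By Lemma \ref{lem:faces}, the hypothesis holds for the families $Q^+$. We fix such a choice. We take it to agree with Sheridan's on the families with no interior inputs, and on the points $\CO$ and $\star$.

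\subsection{Divisibility}

Write $Q_k$ for $Q_{\{1,\dots,k\}}$, and $b^k$ for $k$ copies of $b$.

\begin{lem}\label{lem:div}
For $Q_k$ as in Lemma \ref{lem:faces}, the operation $(Q_k^+)^\sharp$ is graded symmetric in its $k$ inputs, and $\frac1{k!}(Q_k^+)^\sharp(b^k)$ has coefficients in $R^\itg$.
\end{lem}
\begin{proof}
Relabelling preserves the data and the orientation, which gives the symmetry. Consider a monomial $\prod s_i^{k_i}$ of total degree $k$, with $k_i\le1$ for odd $s_i$. Its coefficient in $\frac1{k!}(Q_k^+)^\sharp(b^k)$ is $\pm1/\prod k_i!$ times the count of solutions with a fixed tuple of inputs, in which $\alpha^i$ occurs $k_i$ times. The group $\prod\mathrm{Sym}(k_i)$ acts on these solutions. It preserves signs, since it permutes only even inputs. It acts freely, since it does so on the underlying bare domains. So the count, in each homology class, is divisible by $\prod k_i!$.
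\end{proof}

As $R^\itg$ and $\widetilde R$ are torsion-free, identities between these operations may be checked over $\Q$.

\section{Main constructions}

The signs in this section are justified in Appendix \ref{sec:signs}.

\subsection{The integral category}\label{sec:cat}

Put $\ell_k=(\sL_k^+)^\sharp$, $\ell_k^\tw=(\sT_k^+)^\sharp$ and $\fq_k=(\sD_k^+)^\sharp$. In the unstable cases put $\ell_1=\ell_0^\tw=d_M$ and $\fq_0=\mu^\sm$. Define
\begin{align*}
\ell(b)&=\sum_{k\ge1}\frac{\ell_k(b^k)}{k!},&\ell_b&=\sum_{k\ge0}\frac{\ell_{k+1}(b^k,-)}{k!},\\
\mu&=\sum_{k\ge0}\frac{\fq_k(b^k)}{k!},&\ell^\tw_b&=\sum_{k\ge0}\frac{\ell^\tw_k(b^k,-)}{k!}.
\end{align*}
These have coefficients in $R^\itg$, by Lemma \ref{lem:div}. For $\ell_b$, note that it is the derivative of $\ell(b)$. Let $d$ be the $R^\sm$-linear derivation of $\widetilde R$ determined by
\begin{equation}\label{eq:d}
db=-\ell(b),\qquad d\nu=-\ell_b^\tw(\nu),
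\end{equation}
where $d$ acts on coefficients only. It preserves $R^\itg$ and the filtration.

\begin{lem}\label{lem:Ainf}
We have $d^2=0$, $(d+\ell_b)^2=0$, $(d+\ell_b^\tw)^2=0$, and $d\mu+\mu\{\mu\}=0$.
\end{lem}
\begin{proof}
Apply \eqref{eq:sharp} to $Q_k^+$, insert $b^k$, divide by $k!$, and sum over $k$. Write $E_k=(Q_k^+)^\sharp$ and $E(b)=\sum E_k(b^k)/k!$. There are $\binom kj$ faces of type (b) with $|J|=j$. Together with Morse breaking at the $k$ inputs, they contribute
\begin{equation}\label{eq:leib}
-(-1)^{|E|}\sum_{k\ge0}\frac{E_{k+1}(b^k,\ell(b))}{k!}=d(E(b)),
\end{equation}
where the equality is the Leibniz rule.

For $\sL$, the only other term is Morse breaking at the output, and we obtain $\ell_b(\ell(b))=0$. By \eqref{eq:leib}, this gives $d^2b=0$. Differentiating it in $b$ gives $(d+\ell_b)^2=0$.

For $\sT$, the other terms are the faces of type (c) and Morse breaking at the twisted input and the output. We obtain $d(\ell_b^\tw)+(\ell_b^\tw)^2=0$. Thus $(d+\ell^\tw_b)^2=0$, and $d^2\nu=0$ follows from \eqref{eq:d}.

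For $\sD$, the other terms are the faces of type (d) and the Hochschild differential of $\cF^\sm$. With the $A_\infty$ equation for $\mu^\sm$, they add up to $\mu\{\mu\}$.
\end{proof}

We define $\cF^\itg$ by tensoring the morphism spaces of $\cF^\sm$ with $R^\itg$ and using the structure $\mu$. Its curvature lies in $\fm$. This proves the first paragraph of Theorem \ref{thm:cat}. We give $QC^\itg$ the differential $d+\ell_b$.

\subsection{Closed--open and open--closed maps}

For each base family $P$, we define an operation over $\widetilde R$ by
$$P^\itg=\sum_{k\ge0}\frac1{k!}(P[k]^+)^\sharp(b^k),$$
inserting $\nu$ at the twisted input if there is one. It is defined over $R^\itg$ if there is none.

\begin{lem}\label{lem:master}
Equip distinguished ordinary interior points with the complex $QC^\itg$, and boundary points with the category $\cF^\itg$. If $P$ is a point, then $P^\itg$ is closed for the resulting differential. If $P$ is an arc, then $P^\itg$ is a homotopy between the composite operations at its two ends.
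\end{lem}
\begin{proof}
Sum \eqref{eq:sharp} as in Lemma \ref{lem:Ainf}. The faces of type (b) give the differential of the coefficients, by \eqref{eq:leib}. Those of type (c) replace $d_M$ by $\ell_b$ at each distinguished ordinary point. At the twisted input they replace $d_M$ by $\ell_b^\tw$, and this term cancels against $d\nu$ by \eqref{eq:d}. Those of type (d) replace $\mu^\sm$ by $\mu$. Finally, there are $k!/\prod k_j!$ faces of type (a) which put $k_j$ points on the $j$th component. So these faces sum to the composite operations.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:maps}, except for the comparison in (1)]
We drop the superscripts from the operations. Applied to the four points, Lemma \ref{lem:master} gives a product $\star$ on $QC^\itg$, chain maps $\CO$ and $\OC$, and a bimodule morphism $\CY$. Since $\CO[I]=\sD_{I\sqcup\{*\}}$, the map $\CO$ is the derivative of $\mu$.

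The arcs $H_{\mathrm{com}}$ and $H_{\mathrm{ass}}$ show that $\star$ is commutative and associative up to homotopy. The ends of the other three arcs, after forgetting the twisted input, are those of the homotopies in \cite[\S\S5.3, 5.5, 5.6]{Sh}. They give
\begin{align*}
\CO(p\star q)&\simeq\CO(p)\cup\CO(q),\\
\OC(\CO(p)\cap a)&\simeq p\star\OC(a),\\
\CO\circ\OC&\simeq(-1)^{n(n+1)/2}\,\bar\mu\circ\CY_*.
\end{align*}

Modulo $\fm$, the product $\star$ is the Morse cup product. So Lemma \ref{lem:unit} provides a unit $1$. The class $L(\CO(1))$ is idempotent. Modulo $\fm$ it is the identity, by the HH-unit theorem of \cite[\S5.4]{Sh}. It is therefore represented by a bimodule endomorphism congruent to the identity, which is invertible by completeness. An invertible idempotent is the identity, so $\CO(1)$ is an HH-unit.

All these relations are witnessed by chain-level multilinear identities, so they survive base change to $S$. By (A1), they pass to bounding cochains, which gives (1)--(4). They also survive extension of scalars to $\mathbb K$. If $1=\OC(a)$ with $a\in HH_*(\cB)$, then $\CO(1)=\pm\bar\mu(\CY_*a)$, so (5) follows from (A2).

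When $s=v=0$, the map $\CO$ is Sheridan's, by our choice of data. The map $\OC$ differs from his by an extra input carrying $e$. No framing is needed in the absence of bulk points, so we may move this input into the output. This gives a homotopy to his open--closed map followed by multiplication by the unit $e$.
\end{proof}

\section{Comparison with the big category}\label{sec:comp}

\subsection{Chains of families}

We consider bare families of four types, according to the curve obtained by contracting intervals and smoothing nodes. Each has interior inputs labelled by $I$ and one output.
\begin{center}
\begin{tabular}{llcc}
type&curve&Deligne--Mumford dimension&weight\\\hline
cl&sphere, $|I|\ge2$&$2|I|-4$&$|I|-1$\\
tw&sphere, one more input, $|I|\ge1$&$2|I|-2$&$|I|$\\
op&disc, boundary output, $|I|\ge1$&$2|I|-2$&$|I|$\\
pr&sphere, two more inputs&$2|I|$&$|I|$
\end{tabular}
\end{center}
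For each type and each ordering $o$ of $I$, let $\sM_o$ be the corresponding Deligne--Mumford space, with the data which \cite{Sh} assigns to it. Different orderings are regarded as different families. Let $\sM_I$ be their average. By \cite[\S\S4.11, 5.1, 5.2]{Sh}, the series $\sum_k\sM_k^\sharp(b^k)/k!$ are, on writing $r$ for $s$, the structure maps $\mu^\bg-\mu^\sm$ in type op and the big quantum product in type pr.

Start with the families in $\sL_I^+$, $\sT_I^+$, $\sD_I^+$, $\star[I]^+$ and the $\sM_o$. Close this collection under relabelling, passing to strata, attaching along infinite intervals, attaching at a new boundary input, and the following cylinder construction.

Contracting intervals gives a map $\beta$ from a family $F$ onto a closed stratum $B_o(F)$ of $\sM_o$. Each stratum of $F$ is a bundle with connected fibres over a stratum of $\sM_o$. This holds for the initial families, where the fibres are products of tori and open cubes, and is preserved by all the operations. Let $c_oF$ be the mapping cylinder of $\beta$. Explicitly, identify $[0,\infty]$ with $[0,1]$, choose a semialgebraic analytic embedding $\iota$ of $F$ in Euclidean space which has the lengths among its coordinates, and put
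$$c_oF=\{(\beta(f),\,t\,\iota(f),\,t):f\in F,\ 0\le t\le1\}.$$
The curve at this point is that of $f$, with all lengths multiplied by $t$. The set $c_oF$ is semialgebraic. Its strata are those of $F$, their products with $(0,1)$, and those of $B_o(F)$. Its faces are $F$, the cylinders on the faces of $F$, and $B_o(F)$ if $\dim B_o(F)=\dim F$. In the last case $\beta$ is a diffeomorphism on top strata. Near each open face $c_oF$ is an analytic manifold with boundary, so it is a family. If $F$ has boundary nodes, we regard $c_oF$ as attached from a family of disconnected curves.

Relabelling changes the ordering, so $c_oF$ and the strata of $\sM_o$ have trivial stabilizers. Thus Lemma \ref{lem:trans} extends our data and Sheridan's to the whole collection.

Let $K(I)$ be the rational chain complex spanned by the oriented families of a given type. Let $cF$ be the average of the $c_oF$ over $o$. Let $\pi F$ be the average of the $B_o(F)$, oriented by $\beta$, if $\dim B_o(F)=\dim F$, and zero otherwise. Then $c$ and $\pi$ commute with relabelling, and the list of faces gives
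\begin{equation}\label{eq:cyl}
\partial c+c\partial=\id-\pi.
\end{equation}
In particular $\pi$ is a chain map, and any cycle $z$ with $\pi z=0$ equals $\partial cz$.

\subsection{The Lie algebra of families}

Let $\fg$ be the product, over the types cl, tw, op and all $k$, of the permutation-invariant elements of $K(\{1,\ldots,k\})$. A family of dimension $m$ is given degree $2k-2-m$, $2k-m$ or $2k-1-m$, respectively. There are three compositions, each summed over all distributions of the labels:
\begin{itemize}
\item attach a family of type cl to an input in $I$ of any family, at infinite length;
\item attach a family of type tw to the extra input of another, at infinite length;
\item attach a family of type op to another, at a new boundary input.
\end{itemize}
Their commutators make $\fg$ a differential graded Lie algebra. For the first two this is the usual consequence of associativity of attaching. For the third, identify a family of discs with the sum of its stabilizations by boundary inputs. The composition becomes the Gerstenhaber brace in the operad of chains, and $\partial$ becomes the operadic differential twisted by the associahedra. The bracket adds weights, and all weights are positive, so $\fg$ is pronilpotent. The families of type pr form a differential graded module over the part of type cl, by attaching at all inputs and at the output.

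Send an element $(F_k)$ to the series $\sum F_k^\sharp(b^k)/k!$. In type cl this is a formal vector field on $CM$, of order at least two. In type tw it is an endomorphism of $CM\otimes R^\itg_\Q$, and in type op a Hochschild cochain; both vanish at $s=0$. In type pr it is a tensor with two inputs and one output. By (F2) and \eqref{eq:sharp}, this map takes $\partial$ to $\delta$. It takes the brackets to the Lie derivative, the commutator and the Gerstenhaber bracket.

Thus a Maurer--Cartan element of $\fg$ gives a differential on $R^\itg_\Q$, a differential on $CM\otimes R^\itg_\Q$, and an $A_\infty$ structure. A gauge equivalence gives a change of coordinates tangent to the identity, together with isomorphisms of modules and of $A_\infty$ categories which are the identity at $s=0$. The lists of faces show that
$$x=(\sL^+,\sT^+,\sD^+),\qquad y=(0,0,\sM)$$
are Maurer--Cartan elements. The first gives the structures of \S\ref{sec:cat}. The second gives $R^\bg_\Q$, the untwisted Morse complex, and $\cF^\bg_\Q$.

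\begin{lem}\label{lem:gauge}
The elements $x$ and $y$ are gauge equivalent.
\end{lem}
\begin{proof}
Suppose that, after a gauge transformation, $x$ and $y$ agree in weights less than $w$. Let $z$ be the weight $w$ part of $x-y$. Subtracting the Maurer--Cartan equations shows that $\partial z=0$.

We claim that $\pi z=0$. In types cl and tw, the dimension of $z$ exceeds that of Deligne--Mumford space by one, so this is immediate. In type op the dimensions agree, so $\pi z$ is a multiple of $\sM_w$. It is a cycle, and $\partial\sM_w\ne0$ for $w\ge2$, so the multiple is zero. For $w=1$, the component of type op vanishes because $\sD_1=\sM_1$.

Hence $z=\partial cz$ by \eqref{eq:cyl}. The gauge transformation $\exp(cz)$ changes $x$ by $-\partial cz$ modulo higher weight, and so produces agreement in weight $w$. The product of these transformations converges.
\end{proof}

\begin{proof}[Completion of the proofs of Theorems \ref{thm:cat} and \ref{thm:maps}]
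Lemma \ref{lem:gauge} gives $\varphi$ and the $A_\infty$ isomorphism. The complex $QC^\itg$ is the complex of vector fields for the differential $d$. So the derivative of $\varphi$ identifies $QC^\itg_\Q$ with $CM\otimes R^\bg_\Q$.

The chain $(\star[k]^+)_k$, of type pr, is a cycle for the differential twisted by $x$. Its gauge transform $\star'$ is a cycle for $\partial$, and represents our product in the coordinates $r$. It differs from the original chain by attached families of dimension $2k$. These map to proper strata of Deligne--Mumford space, so are killed by $\pi$. Also $\pi(\star[k]^+)=\sM_k$, since $\star[k]\to\sM_o$ is an isomorphism on top strata. Therefore $\pi(\star'_k-\sM_k)=0$, and $c(\star'-\sM)$ gives a homotopy between the two products.
\end{proof}

Lemma \ref{lem:gauge} also gives an isomorphism, congruent to the identity modulo $s$,
\begin{equation}\label{eq:Psi}
\Psi:(CM\otimes R^\itg_\Q,\ d+d_M)\to(CM\otimes R^\itg_\Q,\ d+\ell_b^\tw).
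\end{equation}

\section{Torsion}

\subsection{Removing the differential}

\begin{proof}[Proof of Theorem \ref{thm:free}]
By \eqref{eq:d}, we must find $b,\nu\in CM\otimes R^H$ with the given leading terms, such that $\ell(b)=0$ and $\ell_b^\tw(\nu)=0$. We use the fact that a cochain in $CM\otimes\Z[1/N]$ which is exact over $\Q$ is exact over $\Z[1/N]$.

Start with $b=\sum t_j\gamma^j$. Suppose that $\ell(b)$ vanishes modulo $(t)^m$, where $m\ge2$, and let $o$ be its term of order $m$. Let $b'\in CM\otimes R^H_\Q$ be the same point in the coordinates $r$. As $\varphi$ respects differentials,
$$\ell(b)=J\cdot d_Mb',$$
where $J=\id+O(t)$ is the Jacobian. So $d_Mb'$ vanishes modulo $(t)^m$, and $o$ is its term of order $m$. Thus each coefficient of $o$ is exact over $\Q$, and so $o=d_M\beta$ for some $\beta\in CM\otimes R^H$ of order $m$. Replacing $b$ by $b-\beta$ makes $\ell(b)$ vanish modulo $(t)^{m+1}$. In the limit, $\ell(b)=0$.

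For this $b$, equation \eqref{eq:Psi} gives $\ell_b^\tw=\Psi d_M\Psi^{-1}$ over $R^H_\Q$. Starting with $\nu=e$, we solve $\ell_b^\tw(\nu)=0$ by the same induction. The lowest-order error is again exact over $\Q$, since it is the lowest-order term of $d_M(\Psi^{-1}\nu)$.

Differentiating $\ell(b)=0$ shows that the $\partial b/\partial t_j$ are cocycles for $\ell_b$. They define a chain map to $QC^\itg\otimes R^H$ from a free module with zero differential. This is a homotopy equivalence modulo $(t)$, and hence a homotopy equivalence.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:F}]
In the preceding proof $b'$ is a Morse cocycle; let $\tau$ be its class. Our product has structure constants in $R^H$ with respect to the basis $\partial b/\partial t_j$. The derivative of $\varphi$ takes this basis to $\partial\tau/\partial t_j$. By the chain-level comparison of \S\ref{sec:comp}, it takes our product to Sheridan's, which is the big quantum product at $\tau$ by \cite[\S5.1]{Sh}.
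\end{proof}

\subsection{A Steenrod obstruction}

We write $\cF^{\mathrm{ex}}$ for the reduction of $\cF^\sm$ modulo $(2,\fm^\sm)$.

\begin{lem}\label{lem:obs}
Let $x\in H^4(X;\Z)$. If $\Sq^3x$ restricts non-trivially to some exact Lagrangian brane $L$, then there is no linear model modulo $2$.
\end{lem}
\begin{proof}
Represent $x$ by a Morse cocycle. Substitute $b=sx$ in the identity $d\mu+\mu\{\mu\}=0$, with $d\mu$ expanded by \eqref{eq:leib}, and reduce modulo $(2,\fm^\sm)$. The coefficient of $s^2$ gives
\begin{equation}\label{eq:obs}
\CO(x)\{\CO(x)\}+\delta\left(\tfrac12\fq_2(x,x)\right)=\CO\left(\tfrac12\ell_2(x,x)\right).
\end{equation}
Both halves are integral, by Lemma \ref{lem:div}.

Modulo $\fm^\sm$ the spheres counted by $\ell_2$ are constant; as in \cite{PS}, they carry no Hamiltonian term. So $\frac12\ell_2(x,x)$ counts Y-shaped flow graphs with perturbations parametrized equivariantly by the circle $\sL_2$, modulo its antipodal involution. Modulo $2$, this is the Morse-theoretic formula for $\Sq^3x$; see \cite[\S3]{Wi}.

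Projection to length zero gives a map
$$HH^*(\cF^{\mathrm{ex}})\to HF^*(L,L;\F_2)\cong H^*(L;\F_2).$$
Its composite with $\CO$ is restriction to $L$. Indeed, composing with the PSS isomorphism and gluing gives a count of discs of zero area, which are constant; compare \cite{Al}. So \eqref{eq:obs} shows that $\CO(x)\{\CO(x)\}$ is not a coboundary.

Since $x$ is a cocycle, the substitution $\sum r_i\alpha^i\mapsto sx$ and $\fm^\sm\mapsto0$ defines a morphism from $R^\sm[[r_i]]$, with the Morse differential, to $\F_2[s]/(s^3)$. A linear model would therefore contradict Lemma \ref{lem:square}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
If $H^*(X;\Z)$ is torsion-free, take $N=1$. Choose a chain homotopy inverse $CM\to H^*(X;\Z)$ to the inclusion given by the $\gamma^j$. Its dual defines a morphism $R^H\to R^\sm[[r_i]]$, and base change gives a linear model.

For the counterexample we adapt a construction of Atiyah--Hirzebruch \cite{AH}. Let $\Z/2$ act on $\C P^{11}$ by changing the signs of six coordinates, and let $\widetilde Y$ be the intersection of six general invariant quadrics. The invariant quadrics have no base points, so $\widetilde Y$ is a smooth fivefold. It misses the two fixed copies of $\C P^5$, so the action on it is free. Its canonical bundle is trivial, and the involution acts on the residue volume form by $(-1)^6=1$. Hence $Y=\widetilde Y/(\Z/2)$ is smooth and projective with trivial canonical bundle.

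Let $a\in H^1(Y;\F_2)$ classify the double cover. By the Lefschetz theorem, restriction $H^*_{\Z/2}(\C P^{11};\F_2)\to H^*(Y;\F_2)$ is injective in degrees at most $5$. The action on $\C P^{11}$ has a fixed point, so $a^4\ne0$. On $Z=Y^3$, let $x$ be the integral Bockstein of $a_1a_2a_3$. Then
$$\Sq^3x=\Sq^3(a_1^2a_2a_3+a_1a_2^2a_3+a_1a_2a_3^2)=\sum_{\{i,j,k\}=\{1,2,3\}}a_i^4a_j^2a_k,$$
which is non-zero by the K\"unneth theorem.

Put $X=Z\times\overline Z$, and pull $x$ back from the first factor. Exchanging the factors is an antiholomorphic involution, whose fixed locus is the diagonal $L\cong Z$. The Segre embedding makes $X$ a real projective variety. A general positive definite real quadratic form $h$ cuts out a smooth ample divisor $D$ disjoint from $L$. The ray spanned by $D$ satisfies the algebro-geometric conditions of \cite[\S1.2]{Sh}, since $K_X$ is trivial. So we obtain geometric data, in which $\omega$ is the Fubini--Study form, $\theta$ is the primitive given by the potential $-\log\|h\|$, and $W$ is a large sublevel set of this potential.

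The potential is invariant under the involution, so $\theta$ is anti-invariant and vanishes on $L$. Thus $L\subset W$ is an exact Lagrangian. It is oriented and spin because $c_1(Z)=0$, so it is a brane for the $\Z/2$-grading. Since $\Sq^3x|_L\ne0$, Lemma \ref{lem:obs} applies.
\end{proof}

\appendix

\section{Signs}\label{sec:signs}

We orient $\sD_I$ as in \cite[\S C.2]{Sh}. We orient $P[I]$ using the orientation of $P$ from \cite[Appendix C]{Sh}, where applicable, and the complex orientations of the added points. The added points and the twisted input change the orientation torsor of a family only by even shifts, with canonical trivializations, and the inserted classes $b$ and $\nu$ are even. So the faces of types (a) and (d) have the signs computed in \cite[Appendix C]{Sh}. This includes the sign $(-1)^{n(n+1)/2}$ in the Cardy relation.

The interiors of $\sL_I$ and $\sT_I$ are quotients of complex manifolds by scaling:
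$$(\mathrm{Conf}_I(\C)/\C)/\R_{>0},\qquad \mathrm{Conf}_I(\C^*)/\R_{>0}.$$
We orient them by the complex orientation and a direction of scaling, just as spaces of Morse trajectories are oriented by a direction of translation. Permutations act holomorphically and commute with scaling, so they preserve these orientations.

When such a sphere splits off at an input, the gluing parameter is its scale. When it splits off at an output, the gluing parameter is the inverse of its scale. The translation parameter of a Morse trajectory changes sign between inputs and outputs in the same way. All other coordinates on the sphere are complex. We may therefore choose the direction of scaling, once and for all, so that every face of type (b) or (c) has the same sign as Morse breaking at the same place. This is the convention used in Lemmas \ref{lem:Ainf} and \ref{lem:master}.

\end{document}
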